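\documentclass{amsart}
\usepackage{amssymb,amsmath,bm,hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mud}{{\bm{\mu}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
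\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\title{Convergence of generalized Ricci flows on contractible Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on any Lie group diffeomorphic to $\R^n$, every left-invariant generalized Ricci flow converges after parabolic rescaling to an expanding soliton on a completely solvable Lie group. There is no assumption on the Killing form, and no subsequence is taken. The limit is independent of the initial metric up to T-duality, but in general not up to isometry. For the classical Ricci flow the limit depends only on the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{generalized Ricci flow} couples a Riemannian metric $g$ with a closed $3$-form $H$ through
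\begin{equation}\label{GRF}
\partial_t g=-2\Ric(g)+\tfrac12H^2,\qquad \partial_tH=-\dd\dd^*_gH,
\end{equation}
where $H^2(X,X)=|\iota_XH|^2$. It is the natural flow of generalized metrics on an exact Courant algebroid, and it contains the Ricci flow and, up to gauge, the pluriclosed flow, see \cite{GFS}. This article determines the long-time behaviour of its left-invariant solutions on Lie groups diffeomorphic to $\R^n$. These are the simply connected groups whose Levi factor is a product of copies of $\widetilde{\mathsf{SL}}_2(\R)$, and they include all simply connected solvable groups.

Fusi, Lafuente and Stanfield showed that such solutions are immortal, and that their blow-downs converge when the group is nilpotent and the initial torsion is harmonic \cite{FLS1}. In \cite[Theorem A]{FLS2} they proved that blow-downs \emph{subconverge} to expanding solitons whenever the Killing form is positive semi-definite. That hypothesis makes the generalized Ricci curvature a moment map. It excludes many solvable groups and all non-solvable ones. Our first result removes it and replaces subconvergence by convergence.

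\begin{maintheorem}\label{mainA}
Let $\G$ be a Lie group diffeomorphic to $\R^n$ and let $(g_t,H_t)_{t\ge0}$ be a left-invariant solution of \eqref{GRF}. There are a simply connected, completely solvable Lie group $\G_\infty$, a left-invariant expanding generalized Ricci soliton $(g_\infty,H_\infty)$ on it, and diffeomorphisms $\Phi_t\colon\G_\infty\to\G$ such that
\[
\Phi_t^*\big(\tfrac1tg_t,\tfrac1tH_t\big)\longrightarrow(g_\infty,H_\infty)\qquad\text{in }C^\infty_{\rm loc},\text{ as }t\to\infty .
\]
\end{maintheorem}

More precisely, if $U$ is the mean curvature vector of the limit, there is a symmetric derivation $D$ with
\begin{equation}\label{soliton}
\Ric-\tfrac14H_\infty^2=-\tfrac12+D-\operatorname{Sym}(\ad U),\qquad (e^{sD})^*H_\infty=e^{s}H_\infty,\qquad \dd^*H_\infty=\iota_UH_\infty .
\end{equation}
The limit may be flat, as happens for the universal cover of the group of rigid motions of the plane. The class of groups in Theorem \ref{mainA} is optimal: any other simply connected Lie group has a left-invariant metric of positive scalar curvature \cite[Theorem 3.4]{Mil}, whose Ricci flow is not immortal.

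Next we ask how the limit depends on the initial data. Call two left-invariant pairs $(g,H)$ \emph{T-dual} if there is a linear isomorphism between the corresponding spaces $\f g\oplus\f g^*$ that respects the Dorfman brackets, the neutral pairings and the generalized metrics. Unlike an isometric isomorphism, it need not respect the subspaces $\f g^*$.

\begin{maintheorem}\label{mainB}
Up to T-duality, the limit in Theorem \ref{mainA} depends only on $\G$ and on the class $[H_0]\in H^3(\f g)$. There is a $5$-dimensional nilpotent group and a class on it for which a continuum of pairwise non-isometric limits occurs.
\end{maintheorem}

When the torsion vanishes, the ambiguity disappears.

\begin{maincorollary}\label{mainC}
On a Lie group $\G$ diffeomorphic to $\R^n$, the blow-down $\frac1tg_t$ of any left-invariant Ricci flow converges to a solvsoliton which, up to isometry, depends only on $\G$.
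\end{maincorollary}

For the Ricci flow, subconvergence of blow-downs is due to B\"ohm and Lafuente \cite{BL1}, who obtained uniqueness of the limit for solvable groups of real type in \cite{BL2}. To our knowledge Corollary \ref{mainC} was open beyond that class, apart from special families.

The main difficulty is that the structure constants of $\frac1tg_t$ can be unbounded although its curvature is bounded. This is the \emph{algebraic collapse} of \cite{BL1}. We show that it forces a torus of automorphisms to act almost isometrically, with an error that decays like a power of $t$. Metrics invariant under this torus are left-invariant on another group, whose nilradical is larger. The argument is then repeated on that group, until a completely solvable one is reached. To make the induction possible, we work throughout with curves that solve the flow up to summable errors.

Several ingredients come from earlier work. We use the curvature formula and the augmented brackets of \cite{FLS2}. The monotone quantity of Section \ref{sec:git} is a variant of the Lyapunov function of \cite{BL1}, written as an expander entropy (cf.\ \cite{Gin}). It is built from an operator on a nilpotent quadratic Lie algebra that Chen, Chen and Zhu introduced to study the structure of solitons \cite{CCZ}. The change of group extends the modifications of Gordon and Wilson \cite{GW}. Proposition \ref{prop:moment} is a perturbed, real version of the iterated asymptotics of moment map flows, for which see \cite{HKKP,Lam}. Two deep theorems are used as black boxes: the gap theorem of \cite{BLS} and, only for non-solvable $\G$, the solution of the Alekseevskii conjecture \cite{BL3}.

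Section \ref{sec:prelim} contains curvature and stability estimates, and Section \ref{sec:git} the results from invariant theory. Modifications are introduced in Section \ref{sec:mod}, and the reduction to completely solvable groups is carried out in Section \ref{sec:red}. The main results are proved in Section \ref{sec:proofs}.

\medskip
\noindent\textbf{Conventions and notation.} From now on $\G$ is diffeomorphic to $\R^n$, equivalently it is simply connected and $\f g$ contains no copy of $\f{su}(2)$. All tensors are left-invariant and carry their full tensor norms. We write $S(\cdot)$ for the symmetric part of an endomorphism, and $\ip{}$ always denotes a Euclidean inner product. The positive constants $c,C,\eps$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant generalized metrics}

Fix a closed $H\in\Lambda^3\f g^*$. Let $\f G=\f g\oplus\f g^*$ carry the neutral pairing and the $H$-twisted Dorfman bracket $\mud$, which is a Lie bracket. The symbols $\mathsf O(\f G)$ and $\f{so}(\f G)$ refer to the neutral pairing. The invariant generalized metrics $x=(g,b)$ form a symmetric space $(\M,d)$ of non-positive curvature. We view $x$ as an inner product on $\f G$. When computing at $x$ we use its preferred splitting, in which $\f g\perp\f g^*$, and write $H$ for its torsion. A \emph{solution} is a curve in $\M$ with $\partial_tg$ as in \eqref{GRF} and $\partial_tb=-\dd^*H$.

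Let $\A$ be the identity component of the group of automorphisms of $(\f G,\mud)$ that preserve the neutral pairing and $\f g^*$. It contains the inner automorphisms and maps solutions to solutions. It changes the pair $(g,H)$ only by an automorphism of $\G$. Put $\bar d(x,y)=\inf_{\varphi\in\A}d(x,\varphi y)$.

Let $\mu$ be the bracket of $\f g$, let $B_{\f g}$ and $B$ be the Killing operators of $\f g$ and $\f G$, and let $U$ be the vector dual to $\tr\ad$. Set
\[
f=\tfrac1{12}|\mud|^2+\tfrac14\tr B=f_0(\f g)+\tfrac1{12}|H|^2,\qquad f_0(\f g)=\tfrac14|\mu|^2+\tfrac12\tr B_{\f g}=-\operatorname{scal}-|U|^2 .
\]
The \emph{unimodular generalized Ricci curvature} $R=\mathcal Rc+S(\ad U)$ is the symmetric element of $\f{so}(\f G)$ with diagonal blocks $\pm(\Ric-\frac14H^2+S(\ad U|_{\f g}))$ and off-diagonal blocks $\pm\frac12(\dd^*H-\iota_UH)$. If $\Theta$ is the representation of $\f{gl}(\f G)$ on brackets, then by \cite[Theorem 3.1]{FLS2}
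\begin{equation}\label{R}
\la R,Z\ra=\tfrac16\la\Theta(Z)\mud,\mud\ra-\tfrac12\tr(BZ)=\tfrac{\dd}{\dd s}\big|_{0}f(e^{sZ}\cdot\mud),\qquad Z\in\f{so}(\f G).
\end{equation}
After acting by inner automorphisms, a solution satisfies $x'=-2x(R\,\cdot,\cdot)$. We call this the \emph{unimodular gauge}. In particular $f'=-|R|^2$.

Let $\f n$ be the nilradical of $\f g$. Then $\f l:=\f g/\f n=\f s\oplus\f a$, where $\f a$ is central and $\f s=\bigoplus\f s_i$ with $\f s_i\simeq\f{sl}_2(\R)$. We write $g_{\f l}$ for the quotient metric and $\bar Y\in\f l$ for the image of $Y\in\f G$. The sum $\varrho$ of the composition factors of the adjoint module $\f g$ is a faithful representation of $\f l$. On each complex composition factor, $\f a$ acts by a weight $\lambda$. We regard $\lambda$ as a linear form on $\f g$, so that $\lambda(Y)$ is an average of eigenvalues of $\ad Y$. The weights span $\f a_{\mathbb C}^*$, and $\A$ acts on $\f l$ by inner automorphisms. If $\kappa_i$ is the Killing form of $\f s_i$, the Killing form of $\f g$ is
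\begin{equation}\label{killing}
\textstyle\sum_ic_i\kappa_i+\sum_\lambda\lambda^2,\qquad c_i>0 .
\end{equation}
For any metric on $\f{sl}_2(\R)$ there is an orthonormal \emph{Milnor frame} \cite{Mil} with $[e_2,e_3]=p_1e_1$, $[e_3,e_1]=p_2e_2$, $[e_1,e_2]=-p_3e_3$ and all $p_j>0$. The operator $\ad e_3$ has eigenvalues $0,\pm i\sqrt{p_1p_2}$.

\begin{lem}\label{lem:f}
We have $f_0\ge0$. Moreover:
\begin{enumerate}
\item[(a)] If $\f m\subset\f g$ is an ideal, $Y\perp\f m+\f g^*$, and $Y'$ is the image of $Y$ in $\f g/\f m$, then $|S(\ad Y)|\le C(|S(\ad Y')|+\sqrt f\,|Y|)$.
\item[(b)] In each quotient $\f s_i$ of $\f g$ we have $(p_1-p_2)^2+p_3\sqrt{p_1p_2}\le Cf$.
\item[(c)] A limit of Lie brackets isomorphic to $\f g$ contains no copy of $\f{su}(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_j$ be an orthonormal basis of $\f m^\perp\subset\f g$, and let $F$ be the $\f m$-component of the bracket on $\f m^\perp$. Expanding the definition of $f_0$ gives
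\begin{equation}\label{split}
f_0(\f g)=f_0(\f g/\f m)+f_0(\f m)+\textstyle\sum_j|S(\ad A_j|_{\f m})|^2+\frac14|F|^2 .
\end{equation}
Also $f_0(\f{sl}_2)=\frac12(p_1-p_2)^2+\frac12p_3^2+p_3(p_1+p_2)$. Hence $f_0\ge0$ by induction on the dimension, and (a) and (b) follow. The inequality $f_0\ge0$ passes to all metrics on a limit algebra, so (c) follows from \cite[Theorem 3.4]{Mil}.
\end{proof}

Since $U\perp[\f g,\f g]$ and $|U|^2=\tr\ad U|_{\f g}$, part (a) gives $|U|^2+|S(\ad U)|\le Cf$.

\subsection{Curvature estimates and stability}

The estimates of this subsection do not require a bound on the bracket. They use the \emph{gap theorem} \cite{BLS}: every homogeneous $n$-manifold satisfies $|\Rm|\le C(n)|\Ric|$.

\begin{prop}\label{prop:type3}
Every solution starting at time $0$ is immortal. With constants depending only on $n$ and $j$,
\[
f+|R|\le C/t,\qquad |\nabla^j\Rm|+|\nabla^{j+1}H|\le C\,t^{-1-j/2}.
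\]
\end{prop}

\begin{proof}
Since $\int|R|^2\le f(0)$ and $\M$ is complete, the solution is immortal. The first diagonal block of $R$ has trace $-f-\frac16|H|^2$. So $|R|^2\ge2f^2/n$, whence $f\le n/2t$ and $\int_{t/2}^t|R|^2\le n/t$. It also follows that $|H|^2+|\Ric|\le C|R|$, and so $|\Rm|\le C|R|$.

Norms of invariant tensors are constant in space. The standard evolution equations \cite[Chapter 5]{GFS} therefore become
\[
(|H|^2)'\le-2|\nabla H|^2+C(|\Rm|+|H|^2)|H|^2,\qquad u'\le Cu^{3/2},\qquad u:=|\Rm|^2+|\nabla H|^2+|H|^4 .
\]
The first inequality gives $\int_{t/2}^tu\le C/t$. By the second, $u\ge u(t)/4$ on the part of $[t-c\,u(t)^{-1/2},t]$ lying in $[t/2,t]$. Together they give $u(t)\le C/t^2$. The higher derivatives are bounded by the smoothing estimates of \cite[Chapter 5]{GFS}, in which the maximum principle is now an ODE comparison.
\end{proof}

We say that $y$ is \emph{smoothly $O(\delta)$-close to $x$ at time $s$} if, for each $j$, the tensor $\frac1s(g_y-g_x,b_y-b_x)$ has $C^j$-norm $O(\delta)$ with respect to $\frac1sg_x$, as $\delta\to0$. If $x$ obeys the bounds above at time $s$, then $f$ and $R$ at $x$ and at $y$ differ by $O(\delta/s)$. The next lemma is a homogeneous version of the $C^0$-stability of the Ricci--DeTurck flow \cite{Sim}.

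\begin{lem}\label{lem:stab}
Fix $\Lambda>2$. Let $x$ and $y$ be solutions on $[t/2,\infty)$ and $[t,\infty)$, with $\delta=d(x_t,y_t)$ small. There are inner automorphisms $\varphi_s$ such that $d(x_s,\varphi_sy_s)\le C\delta$ for $s\in[t,\Lambda t]$, and $\varphi_sy_s$ is smoothly $O(\delta)$-close to $x_s$ for $s\in[2t,\Lambda t]$. The constants depend only on $n$, $\Lambda$ and the order of differentiation.
\end{lem}

\begin{proof}
Rescale so that $t=1$. Write $x_s=(g,b)$ and $\varphi_sy_s=(\tilde g,\tilde b)=(g+h,b+k)$, and let $\nabla$ be the Levi-Civita connection of $g$. Let $X$ be the DeTurck vector field of $\tilde g$ relative to $g$, and let $\omega=\tilde g^{ij}\nabla_ik_{j\,\cdot}$. Both are left-invariant. So we can choose inner automorphisms $\varphi_s$, with $\varphi_1=1$, that add $(\mathcal L_X\tilde g,\ \iota_X\tilde H+\dd\omega)$ to the evolution equation. Then $u=(h,k)$ satisfies
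\[
\partial_su=\tilde g^{ij}\nabla_i\nabla_ju+\nabla u*\nabla u+H*\nabla u+(\Rm+\nabla H+H*H)*u,
\]
where the contractions may involve $\tilde g$. Put $a_j=|\nabla^ju|$. These functions are constant in space, so Proposition \ref{prop:type3} gives $(a_0^2)'\le-a_1^2+Ca_0^2$ as long as $a_0$ is small. Hence $a_0\le C\delta$ on $[1,\Lambda]$.

The identity $\Delta a_{j-1}^2=0$ gives the interpolation inequality $a_j^2\le Ca_{j-1}a_{j+1}$. Differentiating the system $j$ times and interpolating, we get for small $\delta$
\[
(a_j^2)'\le-\tfrac12a_{j+1}^2+C\delta^2\le-c\,\delta^{-2/j}a_j^{2+2/j}+C\delta^2 .
\]
Thus $a_j\le C\delta$ on $[2,\Lambda]$.
\end{proof}

\subsection{Asymptotic solutions}

\begin{defn}
An \emph{asymptotic solution} is a sequence of solutions $x^k$ on $[2^{k-1},\infty)$ such that $\bar d(x^k_t,x^{k+1}_t)=O(t^{-\eps})$ at $t=2^k$. We put $x_t=x^k_t$ for $t\in[2^k,2^{k+1})$.
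\end{defn}

Every solution is an asymptotic solution, and the bounds of Proposition \ref{prop:type3} hold along $x_t$. By Lemma \ref{lem:stab}, the jumps of $x_t$ at dyadic times are smoothly $O(t^{-\eps})$ modulo $\A$. Applying the lemma to consecutive pieces also gives the following.
\begin{enumerate}
\item[$(\star)$] Fix $\Lambda$. If $y$ is a solution starting at a large time $t$, with $\bar d(y_t,x_t)\le\delta$ small, then modulo $\A$ the point $y_s$ is smoothly $O(\delta+t^{-\eps})$-close to $x_s$ for $s\in[2t,\Lambda t]$.
\end{enumerate}
When convenient, we put each piece in the unimodular gauge and move it by $\A$ so that the jumps are $O(t^{-\eps})$ for $d$ itself.

\section{Real GIT and a monotone quantity}\label{sec:git}

\subsection{Moment map flows}

Let a real reductive group $\F=\K\exp\f p$ act on a Euclidean space $\mathbb V$, with $\K$ acting by orthogonal maps and $\f p$ by symmetric ones. The moment map $m(w)\in\f p$ is defined by $\la m(w),Z\ra=\la Zw,w\ra/|w|^2$. A vector is \emph{semistable} if its orbit does not accumulate at $0$. We use the following facts from \cite{RS,BL4}.

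To each $w\ne0$ is associated some $\beta\in\f p$, which vanishes exactly when $w$ is semistable. Let $\mathsf Q_\beta$ be the parabolic subgroup given by the non-negative eigenspaces of $\ad\beta$, so that $\F=\K\mathsf Q_\beta$. Let $\chi\colon\mathsf Q_\beta\to\R_+$ be the character with differential $\la\beta,\cdot\ra$, and let $\mathsf H_\beta$ be its kernel in the centralizer of $\beta$.
\begin{enumerate}
\item[(G1)] The vector $w$ lies in the sum of the eigenspaces of $\beta$ with eigenvalue at least $|\beta|^2$.
\item[(G2)] Its component $w_\beta$ of eigenvalue $|\beta|^2$ is $\mathsf H_\beta$-semistable. Hence $|hw|\ge c\chi(h)$ for $h\in\mathsf Q_\beta$.
\item[(G3)] The stabilizer of $w$ is contained in $\ker\chi\subset\mathsf Q_\beta$.
\item[(G4)] The closure of a semistable orbit contains exactly one $\K$-orbit of zeros of $m$. Their stabilizers are real reductive.
\end{enumerate}

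\begin{prop}\label{prop:moment}
Let $w\ne0$, and let $h(s)$, $s\ge0$, be a piecewise $C^1$ curve in $\F$ such that the $\f p$-component of $h'h^{-1}$ is $-m(hw)+O(e^{-\eps s})$. Let $v\neq0$ be a vector in another such representation. Then $(hw/|hw|,\,hv/|hv|)$ converges modulo $\K$. The entries of the limit $(w_\infty,v_\infty)$ are eigenvectors of $m(w_\infty)$, and $\K w_\infty$ depends only on $\F w$.
\end{prop}

\begin{proof}
We argue by induction on $\dim\mathbb V$. We are free to multiply $h$ on the left by a curve in $\K$.

\smallskip\noindent\textbf{Step 1: reduction to semistable $w$.} Write $m=m(hw)=m_0+m_++m_+^t$, with $m_0$ in the centralizer of $\beta$ and $m_+$ in the nilradical of $\Lie\mathsf Q_\beta$. We may assume that $h\in\mathsf Q_\beta$ and $h'h^{-1}=-m_0-2m_++O(e^{-\eps s})$. The function $\log(|hw|^2/\chi(h)^2)$ is bounded below by (G2). Its derivative is
\[
-2|m-\beta|^2-2\la m-\beta,\beta\ra+O(e^{-\eps s}),
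\]
and $\la m-\beta,\beta\ra\ge0$ by (G1). So the function converges, and $m\to\beta$ by uniform continuity.

Write $hw=w_0+w_>$, where $w_0$ is the component of eigenvalue $|\beta|^2$. Then $\vartheta:=|w_>|/|w_0|\to0$. For $Z$ in the nilradical we have $\la m_+,Z\ra|hw|^2=\la Zw_0,w_>\ra+\la Zw_>,w_>\ra$. This gives $m_+=O(\vartheta)$ and $\la m_+w_0,w_>\ra\ge-C\vartheta^3|w_0|^2$. As $m_0\to\beta$, we obtain
\[
(\vartheta^2)'\le-c\,\vartheta^2+C\vartheta e^{-\eps s}
\]
for large $s$. Thus $\vartheta$ and $m_+$ decay exponentially. The same computation then shows that $hv$ is asymptotic to its component in the lowest eigenspace of $\beta$ in which $v$ is non-zero.

The $\mathsf H_\beta$-component of $h$ satisfies the hypothesis of the proposition for $(\mathsf H_\beta,w_\beta)$, and $\exp(\R\beta)$ only rescales the two components just singled out. So it suffices to treat $\beta=0$. In that case the above shows that $|hw|$ has a positive limit and that $m\to0$. By (G4), $hw$ converges to a $\K$-orbit $\K w_\infty$ that depends only on $\F w$. Once convergence of the pair is established, this also proves the last sentence of the proposition.

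\smallskip\noindent\textbf{Step 2: passing to a slice.} Normalize $|w_\infty|=1$. Let $\F_0=\K_0\exp\f p_0$ be the stabilizer of $w_\infty$, let $\f p_1=\f p\ominus\f p_0$, and let $N$ be the normal space to $\F w_\infty$ at $w_\infty$. The map $(k,Y,u)\mapsto ke^Y(w_\infty+u)$ identifies a neighbourhood of the zero section of $\K\times_{\K_0}(\f p_1\oplus N)$ with a neighbourhood of $\K w_\infty$. For large $s$ we may therefore assume $hw=e^Y(w_\infty+u)$, with $Y,u\to0$.

For small $u\in N$, only elements of $\Lie\F_0$ map $w_\infty+u$ into $N$. Hence $h=e^Yh_0h_1$, where $h_1$ is constant, $h_0(s)\in\F_0$ and $u=h_0u_1$ for a fixed $u_1$. We may also assume $Z_0:=h_0'h_0^{-1}\in\f p_0$. The product $\la u,w_\infty\ra$ is constant, hence zero.

Since $u\perp\f p\,w_\infty$, we have $|hw|^2m(hw)=LY+|u|^2m(u)+O(|Y|^2+|Y||u|)$, where $L$ is positive definite on $\f p_1$. Let $m^0$ be the moment map of $\F_0$. The $\f p_1$- and $\f p_0$-components of the equation for $h$ are
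\[
Y'=-LY+O(|Y|^2+|u|^2+e^{-\eps s}),\qquad Z_0=-|u|^2m^0(u)+O(|Y|^2+|Y||u|+|u|^4+e^{-\eps s}).
\]
If $u_1=0$, then $Y$ and $Z_0$ decay exponentially and $h$ converges.

If $u_1\ne0$, then $Z_0\to0$ shows that $|u|$ decays more slowly than any exponential. Thus $Y=O(|u|^2)$ and $Z_0=-|u|^2m^0(u)+O(|u|^3)$. Use the time $\sigma=\int|u|^2\dd s$. Then
\[
\tfrac{\dd}{\dd\sigma}\log|u|=-|m^0(u)|^2+O(|u|).
\]
As $u\to0$, we have $\sigma\to\infty$. Moreover $u_1$ is not semistable, so $|m^0(u)|\ge c$ by (G1), and $|u|=O(e^{-\eps\sigma})$. The induction hypothesis now applies to $h_0$ and $u_1\in N\cap w_\infty^\perp$. So $h_0h_1v/|h_0h_1v|$ converges modulo $\K_0$, which proves the claim.
\end{proof}

\subsection{The monotone quantity}

Let $\f l^*\subset\f g^*$ be the annihilator of $\f n$. The quotient $\f N=(\f n+\f g^*)/\f l^*\simeq\f n\oplus\f n^*$ is a nilpotent Lie algebra with an invariant neutral pairing. Its bracket $\nu$ satisfies $|\nu|^2\le12f$ by \eqref{split}. If $\nu\ne0$, it is not $\mathsf O(\f N)$-semistable, since scaling $\f n$ and $\f n^*$ inversely contracts it to $0$. In that case put $\gamma_{\f N}=\beta/|\beta|^2$, where $\beta$ is associated to $\nu$ using a background metric. If $\nu=0$, put $\gamma_{\f N}=0$. The next lemma is due to \cite{CCZ}; we include the short proof.

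\begin{lem}
The eigenvalues of $\gamma_{\f N}$ lie in $(-1,1)$.
\end{lem}

\begin{proof}
Assume $\nu\neq0$. By (G2) and (G4), $\nu$ degenerates to a bracket $\nu'\neq0$ with $m(\nu')=\beta$, for which $\gamma_{\f N}+1$ is a derivation. Let $\gamma_{\f N}X=rX$ and $D=\ad_{\nu'}X$. Then
\[
(r+1)|D|^2=\la\gamma_{\f N},[D,D^t]\ra=c\,|\Theta(D^t)\nu'|^2 .
\]
If $D\ne0$, then $D^t$ is not a derivation, because in a nilpotent Lie algebra the product of a derivation with $D$ is traceless. So $r>-1$. If $D=0$, view $\nu'$ as a $3$-form and let $X'$ be the image of $X$ under the generalized metric. Pairing $\beta$ with $X\otimes X-X'\otimes X'\in\f p$ shows that $r$ is a positive multiple of $|\iota_{X'}\nu'|^2\ge0$. Finally, the spectrum of $\gamma_{\f N}$ is symmetric about $0$.
\end{proof}

Define a decreasing filtration $\f G_{\ge r}$, $r\in[-1,1]$, as follows. We give $\f G/(\f n+\f g^*)=\f l$ the degree $-1$, filter $\f N$ by the eigenvalues of $\gamma_{\f N}$, and give $\f l^*$ the degree $1$. The filtration is self-dual, and it is $\A$-invariant by (G3). Moreover
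\begin{equation}\label{filt}
[\f G_{\ge r},\f G_{\ge s}]\subset\f G_{\ge r+s+1}.
\end{equation}
Indeed, this says that the $3$-form associated to $\mud$ vanishes on elements whose degrees add up to more than $-1$. If one degree is $-1$, this is the invariance of the filtration. Otherwise it is (G1) for $\nu$.

For $x\in\M$, let $\gamma=\gamma_x\in\f{so}(\f G)$ act as $r$ on the orthogonal complement of $\f G_{>r}$ in $\f G_{\ge r}$. Using fixed volume forms, define
\[
\psi=-\tfrac12\sum_rr\log\det\big(x|_{\f G_{\ge r}/\f G_{>r}}\big),\qquad W=2tf+\psi-\tfrac12|\gamma|^2\log t,\qquad \Delta=\det(g_{\f l}/t).
\]
These functions are $\A$-invariant, by (G3). By \eqref{filt}, $\mathcal E:=\frac16\la\Theta(\gamma)\mud-\mud,\mud\ra\ge0$, with equality only if $\Theta(\gamma)\mud=\mud$.

\begin{prop}\label{prop:W}
Along a solution starting at time $0$, or along an asymptotic solution away from its jumps,
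\[
W'=-2t\,\big|R-\tfrac1{2t}\gamma\big|^2-\mathcal E,\qquad W\ge\log\Delta-C .
\]
Hence $\Delta$ is bounded for large $t$. If $\Delta\not\to0$, then
\begin{equation}\label{diss}
\int^\infty\Big(t\,\big|R-\tfrac1{2t}\gamma\big|^2+\mathcal E\Big)\dd t<\infty .
\end{equation}
\end{prop}

\begin{proof}
The operator $B$ is supported on the $(-1)$-eigenspace of $\gamma$. So \eqref{R} gives $\psi'=\la R,\gamma\ra=2f+\mathcal E$. Together with $f'=-|R|^2$, this is the formula for $W'$.

The terms $r=\pm1$ of $\psi$ add up to $\log\det g_{\f l}$. Let $\psi_{\f N}$ be the sum of the others. Then
\[
W=2tf+\log\Delta+\psi_{\f N}-\tfrac12|\gamma_{\f N}|^2\log t .
\]
If $\nu\ne0$, (G2) reads $|\nu|^2\ge c\exp(-2\psi_{\f N}/|\gamma_{\f N}|^2)$. As $|\nu|^2\le C/t$, the lower bound follows. The jumps of $W$ are $O(t^{-\eps})$, hence summable, and this gives the remaining assertions.
\end{proof}

The form $\kappa=\sum\kappa_i+\sum|\lambda|^2$ on $\f l$ is non-degenerate, and its norm is at most $C|\mud|^2$. Therefore
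\begin{equation}\label{detlow}
\Delta\ge c\,(t|\mud|^2)^{-\dim\f l}.
\end{equation}

\section{Modifications}\label{sec:mod}

In this section we show that large brackets produce almost isometric tori, and that such tori allow us to change the group.

Fix $E_i\in\f s_i$ such that $\ad E_i$ has eigenvalues $0,\pm i$, and put $\f c=\operatorname{span}(E_i)\oplus\f a$. For $A\in\f c$, let $\varrho(A)_e$ be the elliptic part of the semisimple operator $\varrho(A)$. Let $\f z=\{A\in\f c:\varrho(A)=\varrho(A)_e\}$; it is the direct sum of $\operatorname{span}(E_i)$ and $\f a\cap\bigcap\ker\Re\lambda$. Let $\Xi\subset\f c^*$ be the finite set of imaginary parts of signed sums of at most three weights of $\f c$ under $\varrho$.

Let $V\subset\f c$ be a non-zero subspace on which $A\mapsto\varrho(A)_e$ is injective, for instance a subspace of $\f z$. We call $A\in V$ \emph{separating} if every $\xi\in\Xi$ either vanishes on $V$ or satisfies $|\xi(A)|\ge1$.

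\begin{defn}
A \emph{torus of type $V$} is a compact torus $\T\subset\A$ together with a linear map $V\to\Lie\T$, $A\mapsto\tau_A$, whose image generates a dense subgroup. We require that $\tau_A$ preserve every ideal of $\f g=\f G/\f g^*$ and act on the composition factors as $\varrho(A)_e$.
\end{defn}

Let $\f u\subset\Lie\A$ be the ideal of elements that preserve all ideals of $\f g$ and act trivially on the composition factors. These elements are nilpotent. Two tori $\T,\T'$ of type $V$ are maximal tori in the solvable group $\T\exp\f u$. So they are conjugate, together with the maps $\tau$, by an element of $\exp\f u$, which acts trivially on $\f l$. The next lemma, applied with $\bar Y=A$, shows that they exist. We fix one, $\T_V$, for each $V$.

\begin{lem}\label{lem:torus}
There is $\theta_0(n)>0$ with the following property. Let $A\in V$ be separating and let $Y\in\f G$. Suppose that $\bar Y-A$ commutes with $V$ and that $\varrho(\bar Y-A)$ has spectral radius at most $\theta\le\theta_0$. Then there is a torus of type $V$ whose generators $\tau_{A'}$, $A'\in V$, are polynomials in $\ad Y$. If $|S(\ad Y)|\le\theta$ at $x$, this torus has a fixed point within distance $C(n)\theta$ of $x$.
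\end{lem}

\begin{proof}
The imaginary part of each eigenvalue of $\ad Y$ is within $\theta$ of $\xi(A)$, for a unique $\xi\in V^*$ that is the restriction of the imaginary part of a weight, up to sign. Let $\f G_\xi\subset\f G_{\mathbb C}$ be the corresponding sum of generalized eigenspaces. Since $A$ is separating, $[\f G_\xi,\f G_\eta]\subset\f G_{\xi+\eta}$, and $\f G_\xi$ pairs trivially with $\f G_\eta$ unless $\xi+\eta=0$. Setting $\tau_{A'}=i\xi(A')$ on $\f G_\xi$ defines the torus.

Now assume $|S(\ad Y)|\le\theta$. On $\f G_\xi$, the operator $P=\ad Y-i\xi(A)$ has Hermitian part and spectrum of size $O(\theta)$. Since $|P|^2=2|\operatorname{Herm}P|^2-\Re\tr P^2$, we get $P=O(\theta)$. For unit vectors $u\in\f G_\xi$ and $u'\in\f G_\eta$, the identity $\la[Y,u],u'\ra+\la u,[Y,u']\ra=2\la S(\ad Y)u,u'\ra$ then gives
\[
|\xi(A)-\eta(A)|\,|\la u,u'\ra|\le C\theta .
\]
So the spaces $\f G_\xi$ are orthogonal up to $O(\theta)$, and the orbit of $x$ under the torus has diameter $O(\theta)$. Its circumcentre is fixed.
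\end{proof}

\begin{lem}\label{lem:fast}
Let $x_k\in\M$ and $t_k>0$ be such that $t_kf(x_k)$ is bounded and $t_k|\mud|^2_{x_k}\to\infty$. Then, along a subsequence, $\bar d(x_k,\Fix\T_V)\to0$ for some line $V\subset\f z$.
\end{lem}

\begin{proof}
We have $t_k\tr B\to-\infty$. By \eqref{killing}, along a subsequence either $t_k|\Im\lambda|^2\to\infty$ for some weight, or $t_kp_1p_2\to\infty$ in some quotient $\f s_i$. Let $Y_k$ be a unit normal to the ideal $\ker\Im\lambda$ in the first case, and the horizontal lift of $e_3$ in the second. By Lemma \ref{lem:f}, $|S(\ad Y_k)|\le C\sqrt f$, which is small compared with the spectral radius of $\ad Y_k$. Rescale $Y_k$ so that the spectral radius is $1$. Then $S(\ad Y_k)\to0$, and so the real parts of all eigenvalues tend to $0$.

Pass to a subsequence. The $\f a$-component of $\bar Y_k$ converges to an element of $\f z$. Each $\f s_i$-component has eigenvalues that converge to imaginary numbers. If these are not all zero, we apply inner automorphisms to $x_k$ and $Y_k$ so that the component is a multiple of $E_i$; it then converges. Let $A\in\f z$ be the sum of the limits of these components and of the $\f a$-component. Then $\bar Y_k-A$ commutes with $A$, and the spectral radius of $\varrho(\bar Y_k-A)$ tends to $0$. In particular $A\ne0$. After multiplying by a constant, $A$ is separating in $V=\R A$, and Lemma \ref{lem:torus} applies.
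\end{proof}

Let $\T=\T_V$. In the splitting given by a fixed point, $\T$ acts by automorphisms of $\G$ that preserve $H$, and $\Fix\T$ consists of the $\T$-invariant pairs $(g,b)$. Choose a subalgebra complementary to $V$ of the form
\[
\f l_1=\textstyle\bigoplus_{i\in I}\f b_i\oplus\bigoplus_{i\notin I}\f s_i\oplus\f a_1 ,
\]
with $\f b_i\subset\f s_i$ Borel subalgebras and $\f a_1\subset\f a$. To find one, take coordinates on $\f c$ adapted to its decomposition and select a subset that restricts to a basis of $V^*$. The map
\[
\pi\colon\f g\rtimes\tau_V\to\f l,\qquad Y+\tau_A\mapsto\bar Y+A,
\]
is a homomorphism. The \emph{modification} $\f g':=\pi^{-1}(\f l_1)$ is a subalgebra complementary to $\tau_V$.

The corresponding group $\G'\subset\G\rtimes\T$ acts isometrically on $\G$, with an open orbit and discrete isotropy. As $\G$ is simply connected, the action is simply transitive. Hence $\G'$ is diffeomorphic to $\R^n$, and $\Fix\T$ embeds isometrically in the space $\M'$ of invariant generalized metrics on $(\G',H)$. Solutions starting in $\Fix\T$ stay there, and are also solutions on $\G'$. We will use two cases.
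\begin{enumerate}
\item[(M1)] If $V\subset\f z$, then $\ker\pi$ acts trivially on the composition factors, so it is a nilpotent ideal of $\f g'$ containing $\f n$. The nilradical of $\f g'$ thus has codimension less than $\dim\f l$.
\item[(M2)] If $\f s=0$ and $V$ is a complement of $\f l_1=\bigcap\ker\Im\lambda$, then $\f g'$ is completely solvable.
\end{enumerate}

\begin{lem}\label{lem:compat}
Let $x,y\in\Fix\T$, with $\bar d(x,y)<\delta$ small. There is $z\in\A$ that commutes with $\T$, fixes $V\subset\f l$ pointwise, belongs to the group $\A'$ associated to $\G'$, and satisfies $d(x,zy)\le C\delta$.
\end{lem}

\begin{proof}
Let $d(x,\varphi y)<\delta$, and fix a separating $A\in V$. Put $P=\tau_A-\varphi\tau_A\varphi^{-1}$. The two terms have fixed spectrum and are skew for $x$ and $\varphi y$ respectively, so $|S(P)|\le C\delta$ at $x$. On the composition factors $P$ acts as $\varrho(A-\varphi A)$. In each $\f s_i$, the components of $A$ and $\varphi A$ vanish or lie on the same sheet of a two-sheeted hyperboloid. So their difference has $\kappa_i\ge0$, and $\tr P^2\ge0$ by \eqref{killing}. Therefore
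\[
|P|^2=2|S(P)|^2-\tr P^2\le C\delta^2 .
\]
Comparing spectral projections, we see that the homomorphism $\alpha(\sigma)=\varphi\sigma\varphi^{-1}$ is uniformly $C\delta$-close to the inclusion $\T\subset\A$.

We now apply the averaging iteration of \cite{GKR}. The logarithm of $\alpha(\sigma)\sigma^{-1}$ lies in $\Lie\A$, and it is a cocycle up to $O(\delta^2)$. Conjugating by the exponential of minus its average therefore reduces the distance between the two homomorphisms from $O(\delta)$ to $O(\delta^2)$. Iterating, we obtain $\varphi_1\in\A$ with $|\varphi_1-1|\le C\delta$ such that $z_1=\varphi_1\varphi$ centralizes $\T$. Then $d(x,z_1y)\le C\delta$.

The centralizer of a torus in a connected Lie group is connected. An element $\zeta$ of its Lie algebra acts on $\f l$ as $\ad Y$, with $Y\in\f s$ and $[Y,V]=0$. For $i\in I$, the $\f s_i$-component of $Y$ is thus a multiple of $E_i$. By the choice of $\f l_1$, some $A'\in V$ has these same components. Then $\zeta-\tau_{A'}$ preserves $\f l_1$, and hence $\f g'$. So $z_1=z\sigma$, where $\sigma\in\T$ and $z$ lies in a connected group that centralizes $\T$ and normalizes $\G'$. Finally $zy=z_1y$.
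\end{proof}

\begin{lem}\label{lem:transfer}
Let $x$ be an asymptotic solution with $\bar d(x_t,\Fix\T)=O(t^{-\eps})$. There is an asymptotic solution $\bar x$ on $\G'$ with values in $\Fix\T$ such that, modulo $\A$, the point $\bar x_t$ is smoothly $O(t^{-\eps})$-close to $x_t$.
\end{lem}

\begin{proof}
Let $\bar x^k$ start at time $t=2^{k-1}$ from a point of $\Fix\T$ at $\bar d$-distance $O(t^{-\eps})$ from $x_t$. By $(\star)$ it is smoothly close to $x$ on $[2^k,2^{k+1}]$, modulo $\A$. Hence $\bar d(\bar x^k_t,\bar x^{k+1}_t)=O(t^{-\eps})$ at $t=2^k$. By Lemma \ref{lem:compat}, the same holds modulo $\A'$.
\end{proof}

\section{Reduction to completely solvable groups}\label{sec:red}

The aim of this section is to show that the hypothesis of Lemma \ref{lem:transfer} holds for a modification of type (M1) or (M2), unless $\G$ is already completely solvable.

\subsection{Sublinear growth in the nilradical}

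\begin{prop}\label{prop:nil}
There are $C,\eps>0$, depending only on $(\f g,[H])$, with the following property. Let $\f m\subset\f n$ be an ideal of $\f g$, and let $X\in\f n$ satisfy $[\f g,X]\subset\f m$. Along any solution on $[0,\infty)$, the function $y(t)=\dist_{g_t}(X,\f m)^2$ satisfies
\[
y(t)\le C(t/s)^{1-\eps}y(s),\qquad0<s\le t .
\]
\end{prop}

\begin{proof}
Inner automorphisms do not affect $y$. So $y'=-2\la RX_t,X_t\ra$, where $X_t$ is the shortest vector in $X+\f m+\f g^*$. In particular $|y'|\le Cy/t$. Call a sequence of data $(x^k,X_k,\f m_k,t_k)$ \emph{bad} if
\[
y_k(t)/t\ge y_k(t_k)/2t_k>0\qquad\text{for all }t\in[t_k,kt_k].
\]
If there is no bad sequence, then for some $\Lambda$ the ratio $y/t$ halves somewhere in every interval $[s,\Lambda s]$, and the proposition follows. We rule out bad sequences by induction on $\dim\f l$. Claims 1 and 2 hold for every algebra for which the proposition is known in all smaller codimensions of the nilradical.

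\smallskip\noindent\textbf{Claim 1.} Along a bad sequence, $t_k|\mud|^2$ is bounded at time $t_k$.

Suppose not. By Lemma \ref{lem:fast}, after passing to a subsequence and moving the data by $\A$, we have $d(x^k_{t_k},\Fix\T_V)\to0$ for a fixed $V\subset\f z$. Start solutions $\bar x^k$ at time $t_k$ from the nearest fixed points. By Lemma \ref{lem:stab}, their functions $\bar y_k$ satisfy $\bar y_k/y_k\to1$ on $[t_k,\Lambda t_k]$, for each fixed $\Lambda$.

The torus preserves $\f m_k$ and acts trivially on $(\R X_k+\f m_k)/\f m_k$. So $(X_k,\f m_k)$ satisfies the hypotheses in $\f g'$ too. By (M1) and induction, $\bar y_k(\Lambda t_k)\le C\Lambda^{1-\eps}\bar y_k(2t_k)$. Since $y_k(2t_k)\le Cy_k(t_k)$, this contradicts badness when $\Lambda$ is large.

\smallskip\noindent\textbf{Claim 2.} For each single solution, $\inf_{t\ge1}y(t)/t=0$.

Otherwise, times $t_k\ge k$ at which $y/t$ is at most twice its infimum over $[k,\infty)$ form a bad sequence. By Claim 1 and \eqref{detlow}, $\Delta\not\to0$, so \eqref{diss} holds. As $X_t\in\f n+\f g^*$, we have $\la\gamma X_t,X_t\ra\ge-(1-\eps)|X_t|^2$. Thus
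\[
(\log y)'\le(1-\eps)/t+2\big|R-\tfrac1{2t}\gamma\big| .
\]
By Cauchy--Schwarz, $\log y\le(1-\eps)\log t+O(\sqrt{\log t})$, a contradiction.

\smallskip
Now suppose that a bad sequence exists. Rescale so that $t_k=1$, choose orthonormal frames at that time, and take $X_k$ to be a unit vector orthogonal to $\f m_k$. By Claim 1, a subsequence of the structure constants of $(\mu,H)$ converges. We may assume that $X_k$, $\f m_k$ and $\f n$ converge as well. The limit algebra contains no $\f{su}(2)$, by Lemma \ref{lem:f}(c), and its nilradical contains the limit of $\f n$. The solutions converge to a solution on $[1,\infty)$ with $y(t)\ge t/2$. This contradicts Claim 2 for the limit algebra.
\end{proof}

Let $V\subset\f z$ and $A\in V$. Choose $Y\in\f g$ with $\bar Y=A$. Then $X=Y-\tau_A\in\ker\pi$ satisfies $[\f g',X]\subset\f n$. For a $\T_V$-invariant metric, the distance from $X$ to $\f n$ is $|A|:=|A|_{g_{\f l}}$. Proposition \ref{prop:nil} for $\f g'$ thus shows that, along any solution in $\Fix\T_V$ starting at time $t$,
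\begin{equation}\label{decay}
|A|^2_{\Lambda t}\le C\Lambda^{1-\eps}|A|^2_{2t},\qquad\Lambda\ge2 .
\end{equation}
The constants do not depend on $A\in V$.

\subsection{The collapsed case}

\begin{prop}\label{prop:collapsed}
Let $x$ be an asymptotic solution with $\liminf\Delta=0$. Then $\bar d(x_t,\Fix\T_V)=O(t^{-\eps})$ for some non-zero $V\subset\f z$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the finite family of intersections of $\f z$ with kernels of elements of $\Xi$. It contains $\f z$ and $0$. Fix a volume form on each member.

\smallskip\noindent\textbf{Claim 1.} For each $\theta>0$ there are arbitrarily large times $t$, a non-zero $V\in\mathcal V$ and a separating $A\in V$ such that, after moving $x_t$ by $\A$, we have $|A|^2\le C\theta^2t$.

Move $x_t$ so that the Milnor vector $e_3$ of each quotient $\f s_i$ is a multiple of $E_i$. Up to sign, $\eta_i=\sqrt{p_1p_2}\,e^3$ is then a fixed form on $\f l$, and $|\dd\eta_i|\le C/t$ by Lemma \ref{lem:f}(b). Lemma \ref{lem:f}(a) gives $|\Re\lambda|^2\le C/t$. The wedge product of all the $\dd\eta_i$ with a basis of $\operatorname{span}\{\Re\lambda\}$ is a fixed volume form on $\f l/\f z$. So the determinant of $g_{\f l}/t$ on $\f l/\f z$ is bounded below, and
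\[
\det(g_{\f l}/t|_{\f z})\le C\Delta .
\]
Choose $t$ such that the left-hand side is less than $\theta^{2\dim\f z}$. Let $V\in\mathcal V$ minimize $\theta^{-2\dim V}\det(g_{\f l}/t|_V)$. Then $V\ne0$. If $\xi\in\Xi$ does not vanish on $V$, comparison with $V\cap\ker\xi$ shows that $\xi|_V$ has norm at least $c/\theta$ for $g_{\f l}/t$. Some unit vector of $V$ realizes a fixed fraction of each of these finitely many norms. A multiple of it is the required $A$.

\smallskip
For a separating $A\in V\in\mathcal V$, define $\vartheta(t)\geq0$ by $t\,\vartheta(t)^2=\min_{\varphi\in\A}|\varphi A|^2_{x_t}$. The minimum exists because the orbit of $A$ in $\f l$ is closed. None of the constants below depends on $A$.

\smallskip\noindent\textbf{Claim 2.} If $\vartheta=\vartheta(t)$ is small, there is $\bar x\in\Fix\T_V$ with $\bar d(\bar x,x_t)\le C\vartheta$ and $|A|^2_{\bar x}\le2t\vartheta^2$.

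We may assume that $A$ itself is a minimizer. Then $\la[Y,A],A\ra=0$ for all $Y\in\f l$, that is, $\nabla_AA=0$ in $(\f l,g_{\f l})$. The curvature of $g_{\f l}$ is $O(1/t)$, by O'Neill's formula and \eqref{split}. Let $Y\in\f l_{\mathbb C}$ satisfy $[A,Y]=iaY$, with $a\in\R$. For the Hermitian inner product,
\[
\la\Rm(Y,A)A,Y\ra=\la-\nabla_A\nabla_YA+ia\nabla_YA,Y\ra=\la\nabla_YA,\nabla_AY-iaY\ra=|\nabla_YA|^2 .
\]
Hence $|\nabla_YA|\le C\vartheta|Y|$ on each eigenspace of $\ad A$. We have $S(\ad A)=-S(\nabla A)$, and distinct eigenvalues differ by at least $1$. As in Lemma \ref{lem:torus}, the eigenspaces are therefore orthogonal up to $O(\vartheta)$. It follows that $|S(\ad A)|\le C\vartheta$ on $\f l$. By Lemma \ref{lem:f}(a), the same bound holds on $\f G$ for the horizontal lift of $A$. The claim now follows from Lemma \ref{lem:torus} and the conjugacy of tori of type $V$.

\smallskip\noindent\textbf{Claim 3.} There are $\Lambda,\vartheta_0,t_0$ such that $\vartheta(\Lambda t)\le\frac12\vartheta(t)$ whenever $t\ge t_0$ and $\vartheta(t)\le\vartheta_0$.

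Let $\bar x_s$ be the solution starting at time $t$ from the point of Claim 2. For fixed $\Lambda$, small $\vartheta_0$ and large $t_0$, it is $\bar d$-close to $x_s$ on $[2t,\Lambda t]$, by $(\star)$. Since $|R|\le C/t$, we have $\vartheta(2t)\le C\vartheta(t)$. Apply Claim 2 at time $2t$, and compare the resulting point with $\bar x_{2t}$ by Lemma \ref{lem:compat}. This gives $|A|^2_{\bar x_{2t}}\le Ct\vartheta(t)^2$. By \eqref{decay},
\[
\Lambda t\,\vartheta(\Lambda t)^2\le2|A|^2_{\bar x_{\Lambda t}}\le C\Lambda^{1-\eps}t\,\vartheta(t)^2,
\]
with $C$ independent of $\Lambda$. Taking $\Lambda$ large proves the claim.

\smallskip
By Claim 1 there are $V$, $A$ and a time at which Claim 3 applies. Iterating it gives $\vartheta(t)=O(t^{-\eps})$, and Claim 2 concludes the proof.
\end{proof}

\subsection{The non-collapsed case}

Here we use the following consequence of the Alekseevskii conjecture \cite[Corollary B]{BL3}: a homogeneous expanding Ricci soliton is isometric to a solvsoliton, and so is diffeomorphic to a Euclidean space.

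\begin{prop}\label{prop:noncollapsed}
Let $x$ be an asymptotic solution with $\liminf\Delta>0$. Then $\f g$ is solvable. If it is not completely solvable, then $\bar d(x_t,\Fix\T_V)=O(t^{-\eps})$, where $V$ is as in {\rm(M2)}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:W}, $\Delta$ lies between two positive constants and \eqref{diss} holds.

\smallskip\noindent\textbf{Claim 1.} The function $t|\mud|^2$ is bounded.

Otherwise Lemma \ref{lem:fast} provides $t_k\to\infty$, a line $V=\R A\subset\f z$, and solutions $\bar x^k$ in $\Fix\T_V$ with $\bar d(\bar x^k_{t_k},x_{t_k})\to0$. By $(\star)$ and \eqref{diss}, for fixed $\Lambda$ the integral of $|R-\frac1{2s}\gamma|$ along $\bar x^k$ over $[2t_k,\Lambda t_k]$ tends to $0$. The vector $U$ is $\T_V$-invariant, so $[\bar U,A]=0$, and $|A|$ is the same in the unimodular gauge. Since $\gamma=-1$ on the horizontal lift of $A$,
\[
(\log|A|^2)'=1/s+O\big(|R-\tfrac1{2s}\gamma|\big).
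\]
Thus $|A|^2_{\Lambda t_k}/|A|^2_{2t_k}\to\Lambda/2$, which contradicts \eqref{decay} for large $\Lambda$.

\smallskip
In orthonormal frames for $\frac1tg_t$, the structure constants are therefore bounded, and they are Lipschitz in $\log t$ on each dyadic interval. By \eqref{diss}, every subsequential limit as $t\to\infty$ satisfies
\begin{equation}\label{limit}
R=\tfrac12\gamma,\qquad\Theta(\gamma)\mud=\mud .
\end{equation}
Let $\f n_\infty$ and $\f l_\infty$ denote the limits of $\f n$ and $\f l$. We identify $\f l_\infty$ with the $(-1)$-eigenspace of $\gamma$. By \eqref{limit}, it is a subalgebra that preserves each eigenspace of $\gamma$.

With respect to $g_{\f l}/t$, the form $\kappa$ in \eqref{detlow} is bounded, and the absolute value of its determinant is bounded below. So its limit is non-degenerate. The Killing form of $\f l_\infty$ thus has rank at least $\dim\f s$, while the limit of $\f a$ is central. By Lemma \ref{lem:f}(c), $\f l_\infty\simeq\f l$.

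\smallskip\noindent\textbf{Claim 2.} We have $\f s=0$, and in every limit $\ad A$ is a normal operator for $A\in\f l_\infty$.

Let $A_j$ be an orthonormal basis of $\f l_\infty$. Let $D_j$ be the restriction of $\ad A_j$ to $\f N_\infty=\f n_\infty\oplus\f n_\infty^*$, and put $P=\sum[D_j,D_j^t]$. The $D_j$ commute with $\gamma$ and are derivations of the bracket $\nu$ of $\f N_\infty$. By \eqref{R} and \eqref{limit},
\[
0=\la R,P\ra=\tfrac16\textstyle\sum_j|\Theta(D_j^t)\nu|^2+\frac12|P|^2 .
\]
So $P=0$. Taking the trace of $P$ over the invariant subspace $\f n_\infty^*$ shows that its orthogonal complement $\f n_\infty$ is invariant too. Hence $\iota_{A_j}H=0$, and $\sum[D_j,D_j^t]=0$ on $\f n_\infty$.

Now consider $\f l_\infty\ltimes\f n_\infty$ with the same metric, but with $\f n_\infty$ made abelian. Its operator $\Ric+S(\ad U)$ is block diagonal. On $\f l_\infty$ it does not involve the bracket of $\f n_\infty$, so it equals $-\frac12$ by \eqref{limit}. On $\f n_\infty$ it equals $\frac12\sum[D_j,D_j^t]=0$. Thus
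\[
\Ric=-\tfrac12+S\big(\tfrac12\operatorname{pr}_{\f n_\infty}-\ad U\big).
\]
Let $p$ be the number of factors of $\f s$. The derivation on the right generates automorphisms of the group $(\mathsf{SL}_2(\R)^p\times\R^{\dim\f a})\ltimes\f n_\infty$, which is therefore a homogeneous expanding Ricci soliton. It must be simply connected, so $p=0$.

The $D_j$ now commute with one another. For $D=\ad A|_{\f N_\infty}$ we get $0=\la P,[D,D^t]\ra=\sum_j|[D^t,D_j]|^2$. So $D$ is normal, and $\ad A$ vanishes on the other two eigenspaces of $\gamma$.

\smallskip
Assume that $\f g$ is not completely solvable, and fix a separating $A\in V$. Since $\kappa$ is now positive definite, $|A|^2$ is comparable to $t$. Let $Y_t$ be the horizontal lift of $A$, and let $\tau(t)$ be the generator $\tau_A$ of the torus that Lemma \ref{lem:torus} associates to $Y_t$. It is a fixed polynomial in $\ad Y_t$, namely its elliptic part. By Claim 2, $S(\tau(t))\to0$ at $x_t$.

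For a fixed torus of type $V$, put $\tau=\tau_A$ and $q=|S(\tau)|^2$. As in Lemma \ref{lem:torus}, if $q$ is small then the torus has a fixed point at distance $O(\sqrt q)$. We work in the unimodular gauge.

\smallskip\noindent\textbf{Claim 3.} If $t$ is large and $q$ is small, then $q'\le-cq/t$, uniformly in the torus.

We have $2q=|\tau|^2+\tr\tau^2$ and $B\tau=0$. So \eqref{R} gives
\[
q'=-\la R,[\tau,\tau^t]\ra=-2\mathcal H(S(\tau)),\qquad\mathcal H(Z):=\tfrac13|\Theta(Z)\mud|^2+\tr(BZ^2).
\]
Suppose the claim fails. Then there is a limit satisfying \eqref{limit} in which $\tau$ is skew and $Z=\lim S(\tau)/\sqrt q$ is a unit vector with $\mathcal H(Z)\le0$. The existence of fixed points at distance $O(\sqrt q)$ shows that $Z$ lies in the image of $\ad\tau$.

Decompose $Z=Z_0+\sum_{r>0}(Z_r+Z_r^t)$, where $[\gamma,Z_r]=rZ_r$. Since $\tau$ acts trivially on $\f l$, the part $Z_0$ vanishes on $\f l_\infty$. For $r>0$ we have $BZ_r=0$ and $\la R,[Z_r,Z_r^t]\ra=\frac r2|Z_r|^2$. Together with \eqref{R}, this yields
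\[
\mathcal H(Z)=\tfrac13|\Theta(Z_0)\mud|^2+\sum_{r>0}\Big(\tfrac23|\Theta(Z_r)\mud|^2+r|Z_r|^2\Big).
\]
Hence $Z=Z_0$ is a derivation that vanishes on $\f l_\infty$, and so it commutes with $\ad A$. The difference $\tau-\tau(t)$ lies in $\f u$. Its limit is nilpotent and skew, hence zero. So $\tau$ is the elliptic part of $\ad A$ in the limit, and $Z$ commutes with it. Being also in the image of the skew operator $\ad\tau$, the vector $Z$ vanishes, a contradiction.

\smallskip
Finally, fix the torus with $\tau=\tau(t_1)$ for a large $t_1$. The jumps of $\sqrt q$ are $O(t^{-\eps})$, so Claim 3 shows that $q$ stays small and decays like a power of $t$.
\end{proof}

\section{Convergence and uniqueness of the limit}\label{sec:proofs}

We prove Theorem \ref{mainA} and the first part of Theorem \ref{mainB} for all asymptotic solutions.

\begin{proof}[Proof of Theorem \ref{mainA}]
Suppose that $\G$ is not completely solvable. By Propositions \ref{prop:collapsed} and \ref{prop:noncollapsed} and Lemma \ref{lem:transfer}, there is an asymptotic solution on a modification $\G'$ whose rescaled pairs differ from $(\frac1tg_t,\frac1tH_t)$ by $o(1)$ in every $C^j$-norm, up to diffeomorphisms. The group $\G'$ is either completely solvable or has a nilradical of smaller codimension. After finitely many steps we may thus assume that $\G$ is completely solvable.

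As in \cite{FLS2}, we form the augmented bracket $w=(\mud,\sqrt6\,(\lambda_1,\dots,\lambda_n))$, where the $\lambda_j\in\f G^*$ are the weights, now real. By \eqref{killing}, $|w|^2=12f$. If $w=0$, then $\G$ is abelian and $H=0$, and there is nothing to prove. Otherwise, by \eqref{R}, the moment map of $\F=\mathsf O(\f G)$ is $m=R/2f$. It is bounded, so $(1/f)'\le C$. Also $\log f$ is Lipschitz on $\M$. Hence $f$ is comparable to $1/t$.

Spread each jump of $x_t$ over the following dyadic interval, which changes the curve by $O(t^{-\eps})$ and its velocity by $O(t^{-1-\eps})$. Write the resulting curve as $h^{-1}\cdot x_*$, with $x_*$ fixed and $h\in\F$. The time $s=\int2f\,\dd t$ is comparable to $\log t$, and in this time $h$ satisfies the hypothesis of Proposition \ref{prop:moment}. We apply it with $v$ a generator of $\Lambda^n\f g^*\subset\Lambda^n\f G$.

Since $(1/f)'=4|m|^2$, the function $tf$ converges to $1/(4|m(w_\infty)|^2)$, which is finite because $tf$ is bounded. So the pair $(\sqrt t\,h\cdot\mud,\ h\f g^*)$ converges modulo $\K=\mathsf O(n)\times\mathsf O(n)$. The group $\K$ is transitive on maximal isotropic subspaces, so we can arrange that $h\f g^*=\f g^*$. This means that, in suitable orthonormal frames, the structure constants of $(\frac1tg_t,\frac1tH_t)$ converge to those of a pair $(g_\infty,H_\infty)$ on a Lie algebra $\f g_\infty$.

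The algebra $\f g_\infty$ is completely solvable. For such algebras the exponential map is a diffeomorphism, and in exponential coordinates left-invariant tensors depend smoothly on the structure constants. This gives the asserted convergence.

In the limit, $w_\infty$ and $v_\infty$ are eigenvectors of $R=2fm(w_\infty)$. The eigenvalue of $w_\infty$ is $2f|m(w_\infty)|^2=\frac12$, so $\Theta(R)\mud=\frac12\mud$. The condition on $v_\infty$ says that $R$ preserves $\f g^*$, that is, $\dd^*H_\infty=\iota_UH_\infty$. These equations are \eqref{soliton}, with $D=R|_{\f g}+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
If $\G$ is completely solvable, then $\K w_\infty$ depends only on $\F w$, by Proposition \ref{prop:moment}. So all limits are T-dual.

Next we observe that the T-duality class of a limit does not depend on the completely solvable group used to present it. Let $\mathsf I$ be the identity component of the group of isometries of $g_\infty$ that preserve $H_\infty$. As $\G_\infty$ is contractible, the isotropy groups are maximal compact in $\mathsf I$, and $\mathsf I$ has no non-trivial compact normal subgroup. For such a group, Alekseevskii \cite{Ale} proved that any two factorizations into a maximal compact subgroup and a completely solvable one are conjugate. So any two simply transitive, completely solvable subgroups of $\mathsf I$ are conjugate.

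The general case follows by the induction used for Theorem \ref{mainA}. Let $y$ be the solution starting at a fixed point of a maximal compact subgroup of $\A$. Any asymptotic solution $x$ has the same limit as an asymptotic solution on a modification $\G'$, defined by some $\T_V$. This torus is conjugate into the maximal compact subgroup, so an image of $y$ under $\A$ is also a solution on $\G'$. By induction, the limits of $x$ and $y$ are T-dual. As $y$ does not depend on $x$, the first assertion follows. The second is Example \ref{ex} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainC}]
When $H=0$, run the same arguments on the totally geodesic subspace $\{b=0\}\subset\M$, with $\operatorname{Aut}(\f g)^0$ in place of $\A$. The tori of Lemma \ref{lem:torus} lie in $\operatorname{Aut}(\f g)$ when $Y\in\f g$, and the gauge in Lemma \ref{lem:stab} has $\omega=0$. So every construction stays in this subspace. In the completely solvable case we can then apply Proposition \ref{prop:moment} with $\F=\mathsf{GL}(\f g)$ and $\K=\mathsf O(n)$. The limit is thus unique up to isometric isomorphism, and the induction above shows that it depends only on $\G$.
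\end{proof}

\begin{ex}\label{ex}
Let $\f g=\R^5$, with non-zero brackets $[e_1,e_2]=e_4$ and $[e_1,e_3]=e_5$. For $0<a\le\frac12$, put
\[
g_a=\diag(1,1,1,a,1-a),\qquad H_a=(1-a)\,e^{125}+a\,e^{134}=e^{125}+a\,\dd e^{45}.
\]
The forms $H_a$ are closed and cohomologous. The exact $3$-forms are spanned by $e^{123}$ and $\dd e^{45}=e^{134}-e^{125}$, and both are $g_a$-orthogonal to $H_a$. So $H_a$ is harmonic. As endomorphisms,
\[
\Ric=\tfrac12\diag(-1,-a,a-1,a,1-a),\qquad\tfrac14H_a^2=\tfrac12\diag(1,1-a,a,a,1-a).
\]
Hence $\Ric-\frac14H_a^2=-\frac32+D$, where $D=\diag(\frac12,1,1,\frac32,\frac32)$ is a derivation with $(e^{sD})^*H_a=e^{3s}H_a$. Each $(g_a,H_a)$ is therefore an expanding soliton, and the flow starting at it has blow-down limit $(3g_a,3H_a)$. The eigenvalues of $\Ric$ show that these limits are pairwise non-isometric.
\end{ex}

\end{document}
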